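\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cov}{\textnormal{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{propS}{Proposition}
\newtheorem{lemmaS}[propS]{Lemma}
\renewcommand{\thepropS}{S.\arabic{propS}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\textbf{A Short Proof of Consistency for\\ Multiscale Clustering of Regression Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent Time series in a large panel can be grouped according to their nonparametric regression functions. Vogt and Linton do this with a multiscale distance, and their main theorem says that this distance is uniformly small within groups and uniformly large between them. We give a short, self-contained proof of the theorem, with the same rates and under weaker conditions. It uses no coupling, no summation of autocovariances and no bias expansion. A stopped exponential yields a single uniform bound for kernel averages, and the rest of the argument is deterministic.
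\end{abstract}

\section{Introduction}

This paper deals with the theory behind a method for clustering regression curves. The data are $n$ time series $\{(Y_{it},X_{it}): 1\le t\le T\}$ which obey
\[ Y_{it} = m_i(X_{it}) + u_{it}, \]
and there are only $K_0$ different functions among $m_1,\ldots,m_n$. The task is to find $K_0$ and to decide which series share a function.

\cite{VL17} solve this problem by comparing kernel estimates at a chosen bandwidth. \cite{VL19}, henceforth VL, avoid that choice by combining many bandwidths in one distance $\widehat d_{ij}$, calibrated as in \cite{DS01}. A related method for time trends is studied by \cite{KV22}. The main result of VL, their Theorem 6.1, states that $\widehat d_{ij}$ is at most of order $\sqrt{\log n+\log T}$ within groups and at least of order $\sqrt{Th_{\max}}$ between groups, where $h_{\max}$ is the largest bandwidth.

The only proof we know of is the original one, which passes through four propositions and three lemmas. It begins with a uniform bound for kernel averages in the manner of \cite{Masry96} and \cite{Hansen08}, obtained from long blocks and the coupling theorem of \cite{Bradley83}. It then derives two expansions of the local linear smoother, one for each half of the theorem, and a five-term decomposition of the error of the variance estimator. One could replace the coupling step by a general inequality such as those of \citet[Chapter 6]{Rio17} or \cite{MPR09}. \cite{AP23} use the latter to obtain bounds that are uniform in the bandwidth. This, however, moves the work into the cited inequality and leaves the expansions in place.

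Our aim is a proof that is short even though nothing is delegated. It rests on four observations.
\begin{enumerate}[label=(\alph*),leftmargin=0.75cm]
\item If the exponential of a partial sum is stopped on reaching the level of interest, it is bounded. The definition of strong mixing then applies to it directly, and no coupling is needed.
\item Blocks of length $(\log T)^2$ work for all bandwidths. They are so short that the Cauchy--Schwarz inequality gives the right order for their variance, without any use of mixing.
\item Both halves of the theorem follow from one comparison of the smoother with its population version. The size of the bias is irrelevant as long as it tends to zero.
\item Once kernel averages are controlled at every location $x$, ordinary time averages are controlled by integrating over $x$. The fixed effects and the variance estimator thus need no concentration results of their own.
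\end{enumerate}

Several ingredients are borrowed. From VL we keep the truncation, the alternating blocks and the observation that the population smoother is the same within a group. Like them, we use that mixing coefficients are subadditive over independent series \citep[Theorem 5.1(a)]{Bradley05}; we include the short proof. Stopping an exponential is a standard martingale device, see \cite{Freedman75}. Covariance inequalities have been applied to unstopped exponentials of block sums by \cite{Carbon83} and \cite{MPR09}, among others, and tail bounds with an additive mixing remainder are derived by coupling in \cite{Rio17}. We therefore claim no novelty for the form of our tail bound. The contribution is the shorter route to the theorem.

Sections \ref{sec-model}--\ref{sec-groups} recall the model, the statistic and the clustering method of VL. Section \ref{sec-theory} states the conditions and the theorem. The complete proof is in the Supplement that follows the references.

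\section{The model}\label{sec-model}

Limits are taken as $T\to\infty$, and $n=n(T)\ge 2$ may or may not diverge. For $1\le i\le n$ and $1\le t\le T$, let
\begin{equation}\label{model}
Y_{it} = m_i(X_{it}) + \alpha_i + \gamma_t + \varepsilon_{it}, \qquad \ex[\varepsilon_{it}|X_{it}]=0, \qquad \ex[m_i(X_{it})]=0,
\end{equation}
with $X_{it}\in[0,1]$. The fixed effects $\alpha_i$ and $\gamma_t$ are arbitrary random variables, and the last equation in \eqref{model} is the normalization used by VL. The index set $\{1,\ldots,n\}$ is the disjoint union of non-empty groups $G_1,\ldots,G_{K_0}$, and $m_i=g_k$ for $i\in G_k$. The groups may change with $T$, while $K_0$ and the functions $g_k$ are fixed.

\section{The multiscale distance statistic}\label{sec-stat}

\subsection{Construction of the statistic}

\textsc{Step 1.} Let $K$ be a kernel and put $\phi_\ell(u)=u^\ell K(u)$ for $\ell=0,1,2$. For an array $Z=(Z_{it})$, define
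\[ \Phi_{i,\ell}[Z](x,h) = \frac{1}{Th}\sum_{t=1}^T \phi_\ell\Big(\frac{X_{it}-x}{h}\Big) Z_{it}, \qquad S_{i,\ell}=\Phi_{i,\ell}[1]. \]
We often omit the argument $(x,h)$. To remove the fixed effects, form the differences $Y_{it}-(n-1)^{-1}\sum_{j\ne i}Y_{jt}$, subtract their average over $t$, and call the result $\widehat Y^*_{it}$. The local linear estimator of $m_i$ is
\begin{equation}\label{def-mhat}
\widehat m_{i,h}(x) = \frac{S_{i,2}\,\Phi_{i,0}[\widehat Y^*]-S_{i,1}\,\Phi_{i,1}[\widehat Y^*]}{S_{i,0}S_{i,2}-S_{i,1}^2}.
\end{equation}

\noindent\textsc{Step 2.} Let $J=[-x/h,(1-x)/h]\cap[-1,1]$ and $\kappa_\ell=\int_J\phi_\ell(u)\,du$, and set
\[ \widehat f_{i,h}(x)=\frac{S_{i,0}}{\kappa_0}, \qquad w(u)=\frac{K(u)(\kappa_2-\kappa_1u)}{\kappa_0\kappa_2-\kappa_1^2}, \qquad s(x,h)=\int_J w(u)^2\,du. \]
From the residuals $r_{it}=r_{it}(h)=\widehat Y^*_{it}-\widehat m_{i,h}(X_{it})$, VL form a local and a global variance estimator,
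\[ \widehat\sigma^2_{i,h}(x)=\frac{\Phi_{i,0}[r^2]}{S_{i,0}} \qquad\text{and}\qquad \widehat\sigma^2_{i,h}=\frac1T\sum_{t=1}^T r_{it}^2. \]
Their proof is written for the global one. We cover both and let $\widehat\sigma_i^2$ stand for either. The standardized difference of two smoothers is
\[ \widehat\psi_{ij}(x,h)=\sqrt{Th}\,\frac{\widehat m_{i,h}(x)-\widehat m_{j,h}(x)}{\sqrt{\widehat\nu_{ij}(x,h)}}, \qquad \widehat\nu_{ij}(x,h)=\Big\{\frac{\widehat\sigma_i^2}{\widehat f_{i,h}(x)}+\frac{\widehat\sigma_j^2}{\widehat f_{j,h}(x)}\Big\}s(x,h). \]

\noindent\textsc{Step 3.} Let $\mathcal H=[h_{\min},h_{\max}]$ and let $\mathcal G_T\subseteq[0,1]\times\mathcal H$ be a non-empty finite grid. With $\lambda(z)=\sqrt{2\log(1/z)}$, the multiscale distance is
\[ \widehat d_{ij}=\max_{(x,h)\in\mathcal G_T}\big\{|\widehat\psi_{ij}(x,h)|-\lambda(2h)\big\}. \]
It may be defined arbitrarily if a denominator vanishes. The proof shows that the probability of this tends to zero.

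\subsection{Properties of the statistic}

The two assertions of Theorem 6.1 in VL are that, for some constant $c_0>0$,
\begin{align}
\max_{1\le k\le K_0}\ \max_{i,j\in G_k}\widehat d_{ij} &= O_p\big(\sqrt{\log n+\log T}\big), \label{within}\\
\min_{1\le k<k'\le K_0}\ \min_{i\in G_k,\,j\in G_{k'}}\widehat d_{ij} &\ge c_0\sqrt{Th_{\max}}+o_p\big(\sqrt{Th_{\max}}\big). \label{between}
\end{align}

\section{Estimation of the groups and their number}\label{sec-groups}

We briefly recall how VL pass from \eqref{within} and \eqref{between} to consistency. Their algorithm starts from singletons and repeatedly merges the two clusters $A$ and $A'$ with the smallest value of $\max_{i\in A,j\in A'}\widehat d_{ij}$. Its output is the coarsest partition in this sequence for which no distance inside a cluster exceeds a threshold $\pi_{n,T}$.

\begin{prop}[Theorems 4.1(a) and 5.1 in VL]
Assume \eqref{within}, \eqref{between} and $\sqrt{\log n+\log T}\ll\pi_{n,T}\ll\sqrt{Th_{\max}}$. Then the output equals $\{G_1,\ldots,G_{K_0}\}$ with probability tending to $1$.
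\end{prop}

\noindent Indeed, with probability tending to $1$, we have $\widehat d_{ij}\le\pi_{n,T}$ exactly when $i$ and $j$ are in the same group. On this event, all merges stay inside groups until the true partition is reached, and every later partition violates the threshold.

\section{Theoretical results}\label{sec-theory}

We work under the following conditions. The positive constants $c$ and $C$ do not depend on $T$ or on any index.
\begin{enumerate}[label=(A\arabic*),leftmargin=1.3cm]
\item\label{A-mix} The processes $\{(X_{it},\varepsilon_{it}):t\ge1\}$ are strictly stationary and independent across $i$. Their strong mixing coefficients at lag $\ell$ are at most $\alpha(\ell)=Ce^{-c\ell}$.
\item\label{A-dens} $X_{it}$ has a density $f_i$ with $c\le f_i\le C$ on $[0,1]$. For $s\ne t$, the pair $(X_{is},X_{it})$ has a density bounded by $C$.
\item\label{A-var} $\ex[\varepsilon_{it}^2|X_{it}]\ge c$.
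\item\label{A-group} $f_i=f_j$ whenever $i$ and $j$ are in the same group.
\item\label{A-mom} $\ex[|\varepsilon_{it}|^\theta|X_{it}]\le C$ for some $\theta>4$.
\item\label{A-g} The functions $g_1,\ldots,g_{K_0}$ are continuous on $[0,1]$ and pairwise distinct.
\item\label{A-n} $nT^{1+\delta}\le C(Th_{\min})^{\theta/2}$ for some $\delta>0$.
\item\label{A-h} $h_{\min}$ and $h_{\max}$ are constant multiples of $T^{-B}$ and $T^{-b}$, where $0<b\le B<1$.
\item\label{A-K} $K$ is a symmetric, Lipschitz continuous probability density on $\mathbb R$ which vanishes outside $[-1,1]$.
\item\label{A-grid} The locations $\{x:(x,h)\in\mathcal G_T\text{ for some }h\ge c\,h_{\max}\}$ become dense in $[0,1]$.
\end{enumerate}

\begin{remark}\label{rem}
These conditions compare with those of VL as follows.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item Each of \ref{A-mix}--\ref{A-K} is implied by the condition with the same number among their (C1)--(C9). We have dropped the differentiability of $f_i$ and $g_k$, homoskedasticity, the equality of variances within groups, the conditional cross-moment bound in (C5) and the bound on the size of the grid.
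\item Their (C7) reads $nT^{1+\delta}\le C(T^{1/2}\wedge Th_{\min})^{(\theta-\delta)/2}$. For $\theta=8$ and $h_{\min}=T^{-1/4}$, it forces $n=o(T)$, whereas \ref{A-n} admits $n=T^{2-\delta}$.
\item \ref{A-grid} makes precise their requirement that the grid become dense in $[0,1]\times\mathcal H$. Since $h_{\max}\to0$, bandwidths have to be measured relative to $h_{\max}$ here. Their dyadic grid satisfies \ref{A-grid} with $c=1/2$. In their proof and in ours, denseness serves only to guarantee that
\begin{equation}\label{sep}
\liminf_{T\to\infty}\Delta_T>0, \quad\text{where}\quad \Delta_T=\min_{k<k'}\max_{(x,h)\in\mathcal G_T}\sqrt{\frac{h}{h_{\max}}}\,|g_k(x)-g_{k'}(x)|.
\end{equation}
We show that under \ref{A-mix}--\ref{A-K}, statement \eqref{within} holds for every grid and \eqref{between} is equivalent to \eqref{sep}. Hence our proof covers every grid for which the theorem is true.
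\end{enumerate}
\end{remark}

\begin{theorem}\label{theo}
Let \ref{A-mix}--\ref{A-grid} hold. Then \eqref{within} and \eqref{between} are valid for either choice of the variance estimator, with a constant $c_0>0$ that depends neither on $T$ nor on $n$.
\end{theorem}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\LARGE\textbf{Supplement}}\end{center}

\noindent Section \ref{S-general} bounds kernel averages, Section \ref{S-aux} applies the bound to $\widehat m_{i,h}$ and $\widehat\nu_{ij}$, and Section \ref{S-proof} concludes. We assume \ref{A-mix}--\ref{A-K} and take $T$ large. The positive constants $c$ and $C$ may change from line to line. They are non-random and independent of $T$, $i$, $j$, $t$, $x$ and $h$, and the bounds expressed by $O(\cdot)$ and $o(\cdot)$ are likewise non-random and uniform. We write $a\asymp1$ for $c\le a\le C$. Set
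\[ q=\lceil(\log T)^2\rceil, \qquad M=(nT)^{1/\theta}\log T, \qquad \rho_h=\sqrt{\frac{\log T}{Th}}. \]
By \ref{A-n} and \ref{A-h}, we have for $h\in\mathcal H$
\begin{equation}\label{rates}
qM\rho_h\le CT^{-\delta/\theta}(\log T)^{7/2}=o(1) \qquad\text{and}\qquad q\sqrt h=o(1),
\end{equation}
as well as $1/T\le h\le1/2$, $M\le T$ and $n\le CT^{\theta/2}$. By \ref{A-mix}, $n\alpha(q)$ therefore tends to zero faster than any power of $T$.

\section{A uniform bound for kernel averages}\label{S-general}

Cut $\{1,\ldots,T\}$ into consecutive blocks $I_1,I_2,\ldots$ of length $q$, the last one possibly shorter. Write $\xi_t=(X_{jt},\varepsilon_{jt})_{1\le j\le n}$ for the cross-section at time $t$.

\begin{lemmaS}\label{lem}
For each $k$, let $B_k$ be a function of $(\xi_t)_{t\in I_k}$ with $\ex B_k=0$ and $|B_k|\le1$. Put $v=\sum_k\ex B_k^2$. Then for all $y>0$,
\[ \pr\Big(\Big|\sum_kB_k\Big|\ge2y\Big)\le4e^v\big\{e^{-y}+3Tn\alpha(q)\big\}. \]
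\end{lemmaS}

\noindent\textbf{Proof of Lemma \ref{lem}.} If $F$ and $H$ are $[0,1]$-valued functions of $(\xi_s)_{s\le t}$ and $(\xi_s)_{s\ge t+q}$, respectively, then
\begin{equation}\label{cov}
\cov(F,H)\le n\alpha(q).
\end{equation}
For one series, this follows from $\cov(F,H)=\int_0^1\int_0^1\cov(1\{F>a\},1\{H>b\})\,da\,db$. For $n$ series, let $H_j$ be $H$ with the first $j$ series replaced by independent copies, so that $\cov(F,H)=\sum_{j=1}^n\ex[F(H_{j-1}-H_j)]$. Conditionally on all series and copies with index other than $j$, the $j$-th term is a covariance within series $j$. This gives \eqref{cov}.

Let $B_1',\ldots,B_N'$ be the variables $B_k$ with $k$ odd, or those with $k$ even. As there are two parities and two signs, it suffices to bound $\pr(\sum_kB_k'\ge y)$ by a quarter of the asserted amount. Define
\[ U_0=e^{-y}, \qquad U_k=\begin{cases}U_{k-1}e^{B_k'}&\text{if }U_{k-1}<1,\\ U_{k-1}&\text{otherwise.}\end{cases} \]
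Then $\sum_kB_k'\ge y$ implies $U_N\ge1$. Moreover, $U_k-U_{k-1}=F_k(e^{B_k'}-1)$, where $F_k=U_{k-1}1\{U_{k-1}<1\}$ lies in $[0,1]$. Apply \eqref{cov} to $F_k$ and $e^{B_k'}/3$, and use $e^b\le1+b+b^2$ for $|b|\le1$. This yields
\[ \ex U_k\le\big(1+\ex[(B_k')^2]\big)\,\ex U_{k-1}+3n\alpha(q). \]
Iterating, we get $\pr(U_N\ge1)\le\ex U_N\le e^v\{e^{-y}+3Nn\alpha(q)\}$, and $N\le T$. \qed

\begin{propS}\label{prop-unif}
Let $Z_{it}$ be a function of $\xi_t$, possibly depending on $T$, such that $\ex[|Z_{it}|^\theta|X_{it}]\le C$. With probability tending to $1$, we have $\max_{i,t}|Z_{it}|\le M$ and
\[ \big|\Phi_{i,\ell}[Z](x,h)-\ex\Phi_{i,\ell}[Z](x,h)\big|\le C\rho_h \]
for all $i\le n$, $\ell\in\{0,1,2\}$, $x\in[-1,2]$ and $h\in\mathcal H$.
\end{propS}

\noindent\textbf{Proof of Proposition \ref{prop-unif}.} Markov's inequality gives $\pr(\max_{i,t}|Z_{it}|>M)\le CnTM^{-\theta}\to0$. Replacing $Z_{it}$ by $Z_{it}1\{|Z_{it}|\le M\}$ changes $\ex\Phi_{i,\ell}[Z]$ by at most $CM^{1-\theta}\le CT^{-1/2}\le C\rho_h$. We may thus assume that $|Z_{it}|\le M$.

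Fix $i,\ell,x,h$, abbreviate $\Phi=\Phi_{i,\ell}[Z](x,h)$, and put
\[ \zeta_t=\phi_\ell\Big(\frac{X_{it}-x}{h}\Big)Z_{it}, \qquad B_k=\rho_h\sum_{t\in I_k}(\zeta_t-\ex\zeta_t). \]
Then $\sum_kB_k=(\Phi-\ex\Phi)\rho_h^{-1}\log T$, and $|B_k|\le CqM\rho_h\le1$ by \eqref{rates}. Let $\chi_t=1\{|X_{it}-x|\le h\}$. By \ref{A-dens} and the moment assumption, $\ex[\chi_tZ_{it}^2]\le Ch$ and, for $s\ne t$,
\[ \ex[\chi_s\chi_tZ_{it}^2]\le\ex[\chi_s\chi_t]^{1/2}\,\ex[\chi_tZ_{it}^4]^{1/2}\le Ch^{3/2}. \]
Since $|\zeta_t|\le C\chi_t|Z_{it}|$, the Cauchy--Schwarz inequality gives
\[ \ex B_k^2\le C\rho_h^2\,\ex\Big[\sum_{s\in I_k}\chi_s\sum_{t\in I_k}\chi_tZ_{it}^2\Big]\le C\rho_h^2\,|I_k|\,h\,(1+q\sqrt h). \]
Hence $v\le C_1\log T$ for some constant $C_1$, again by \eqref{rates}. Lemma \ref{lem} with $y=(C_1+\theta+8)\log T$ now shows that
\begin{equation}\label{pointwise}
\pr\big(|\Phi-\ex\Phi|\ge2(C_1+\theta+8)\rho_h\big)\le CT^{-\theta-8}.
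\end{equation}

Choose $O(T^8)$ points in $[-1,2]\times\mathcal H$ such that each $(x,h)$ in this set lies within $T^{-4}$ of a chosen point $(x',h')$ with $h'\ge h$. Summing \eqref{pointwise} over these points and over $i$ and $\ell$ gives $O(nT^{-\theta})=o(1)$. As functions of $(x,h)$, both $\Phi$ and $\ex\Phi$ are Lipschitz with constant $CMh_{\min}^{-2}\le CT^3$. Passing from $(x',h')$ to $(x,h)$ thus costs at most $C/T\le C\rho_h$, and $\rho_{h'}\le\rho_h$. \qed

\section{The smoother and its normalization}\label{S-aux}

Define
\[ e_{it}=\varepsilon_{it}-\frac1{n-1}\sum_{j\ne i}\{m_j(X_{jt})+\varepsilon_{jt}\}, \qquad V_{it}=m_i(X_{it})+e_{it}, \qquad \overline V_i=\frac1T\sum_{t=1}^TV_{it}. \]
By \eqref{model}, $\widehat Y_{it}^*=V_{it}-\overline V_i$ and $\ex V_{it}=0$. The average over $j\ne i$ is centred and independent of series $i$, and its $\theta$-th absolute moment is bounded by Jensen's inequality. Therefore
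\begin{equation}\label{e-mom}
\ex[e_{it}|X_{it}]=0, \qquad \ex[e_{it}^2|X_{it}]\ge c, \qquad \ex[|e_{it}|^\theta|X_{it}]\le C.
\end{equation}
Proposition \ref{prop-unif} thus applies to the arrays $1$, $V_{it}$, $e_{it}$ and $(e_{it}^2\wedge M^2)/M$, the last of which is bounded by $|e_{it}|$. Let $\mathcal E_T$ be the event on which its conclusion holds for these four arrays. Then $\pr(\mathcal E_T)\to1$, and no further probability estimate will be needed.

\begin{propS}\label{prop-det}
There are non-random functions $m_{i,h}$, depending on $i$ only through its group, such that on $\mathcal E_T$ and for all $i,j\le n$, $x\in[0,1]$ and $h\in\mathcal H$,
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=0.75cm]
\item $m_{i,h}(x)=m_i(x)+o(1)$ and $\widehat m_{i,h}(x)=m_{i,h}(x)+O(\rho_h)$,
\item $\widehat\nu_{ij}(x,h)\asymp1$.
\end{enumerate}
\end{propS}

\noindent\textbf{Proof of (a).} By \eqref{e-mom},
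\begin{align*}
\mu_\ell&:=\ex S_{i,\ell}=\int_J\phi_\ell(u)f_i(x+hu)\,du,\\
\tau_\ell&:=\ex\Phi_{i,\ell}[V]=\int_J\phi_\ell(u)f_i(x+hu)\,m_i(x+hu)\,du.
\end{align*}
These numbers are bounded, and by \ref{A-group} they depend on $i$ only through its group. As $h\le1/2$, the interval $J$ contains $[0,1]$ or $[-1,0]$. Hence $\mu_0\ge c$ and
\begin{equation}\label{det}
\mu_0\mu_2-\mu_1^2=\frac12\int_J\int_J(u-u')^2K(u)K(u')f_i(x+hu)f_i(x+hu')\,du\,du'\ge c.
\end{equation}
Set
\[ m_{i,h}(x)=\frac{\mu_2\tau_0-\mu_1\tau_1}{\mu_0\mu_2-\mu_1^2}. \]
The functions $g_k$ are uniformly continuous, so $\tau_\ell=m_i(x)\mu_\ell+o(1)$ and thus $m_{i,h}(x)=m_i(x)+o(1)$.

By \eqref{def-mhat}, $\widehat m_{i,h}(x)+\overline V_i$ is the same ratio with $S_{i,\ell}$ and $\Phi_{i,\ell}[V]$ in place of $\mu_\ell$ and $\tau_\ell$. On $\mathcal E_T$, this substitution changes numerator and denominator by $O(\rho_h)=o(1)$. By \eqref{det}, it changes the ratio by $O(\rho_h)$. Finally, $\int K=1$ and $\ex\overline V_i=0$ give
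\begin{equation}\label{mean}
\overline V_i=\int_{-1}^2\big\{\Phi_{i,0}[V](z,h)-\ex\Phi_{i,0}[V](z,h)\big\}\,dz=O(\rho_h),
\end{equation}
which proves (a). \qed
\vspace{10pt}

\noindent\textbf{Proof of (b).} On $\mathcal E_T$, we have $S_{i,0}=\mu_0+o(1)\asymp1$. Since $1/2\le\kappa_0\le1$, also $\widehat f_{i,h}(x)\asymp1$. Taking $f_i\equiv1$ in \eqref{det} shows that $|w|\le C$, so $s(x,h)\le C$. From $\int_Jw=1$ and the Cauchy--Schwarz inequality, $s(x,h)\ge1/2$. It remains to show that $\widehat\sigma_i^2\asymp1$.

On $\mathcal E_T$, we have $e_{it}^2=e_{it}^2\wedge M^2$. The bound for the fourth array, multiplied by $M$, therefore gives
\[ \Phi_{i,0}[e^2]=\ex\Phi_{i,0}[e^2\wedge M^2]+O(M\rho_h)=\ex\Phi_{i,0}[e^2]+O(M^{-2}+M\rho_h), \]
where the second step uses $0\le e^2-e^2\wedge M^2\le e^4/M^2$. The error is $o(1)$ by \eqref{rates}, and $\ex\Phi_{i,0}[e^2]$ lies between $c\mu_0$ and $C\mu_0$ by \eqref{e-mom}. Thus $\Phi_{i,0}[e^2]\asymp1$.

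Part (a) holds at every point of $[0,1]$, in particular at $X_{it}$. Together with \eqref{mean}, it yields
\[ r_{it}-e_{it}=m_i(X_{it})-\widehat m_{i,h}(X_{it})-\overline V_i=o(1). \]
Hence $e_{it}^2/2-o(1)\le r_{it}^2\le2e_{it}^2+o(1)$. As $K\ge0$, it follows that $\Phi_{i,0}[r^2](x,h)\asymp1$ for all $x\in[0,1]$. Dividing by $S_{i,0}$ settles the local variance estimator. Integrating over $x\in[0,1]$ settles the global one, because $\int_0^1h^{-1}K((X_{it}-x)/h)\,dx$ lies in $[1/2,1]$. \qed

\section{Proof of Theorem \ref{theo}}\label{S-proof}

Consider the non-random distances
\[ D_{ij}=\max_{(x,h)\in\mathcal G_T}\sqrt{Th}\,|m_{i,h}(x)-m_{j,h}(x)|. \]
We have $\sqrt{Th}\,\rho_h=\sqrt{\log T}$ and $0\le\lambda(2h)\le\sqrt{2\log T}$. Proposition \ref{prop-det} thus shows that on $\mathcal E_T$, for all $i$ and $j$,
\begin{equation}\label{sandwich}
c\,D_{ij}-C\sqrt{\log T}\ \le\ \widehat d_{ij}\ \le\ C\,D_{ij}+C\sqrt{\log T}.
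\end{equation}

\noindent\textbf{Proof of (\ref{within}).} If $i$ and $j$ are in the same group, then $D_{ij}=0$. By \eqref{sandwich}, $|\widehat d_{ij}|\le C\sqrt{\log T}$ on $\mathcal E_T$ for all such pairs. \qed
\vspace{10pt}

\noindent\textbf{Proof of (\ref{between}).} Since $m_{i,h}=m_i+o(1)$, the minimum of $D_{ij}$ over pairs from different groups is $\sqrt{Th_{\max}}\,\{\Delta_T+o(1)\}$, with $\Delta_T$ as in \eqref{sep}. As $\log T=o(Th_{\max})$, we infer from \eqref{sandwich} that on $\mathcal E_T$,
\[ c\,\Delta_T-o(1)\ \le\ \min_{k<k'}\ \min_{i\in G_k,\,j\in G_{k'}}\frac{\widehat d_{ij}}{\sqrt{Th_{\max}}}\ \le\ C\,\Delta_T+o(1). \]
Hence \eqref{between} holds for some $c_0>0$ if and only if \eqref{sep} does, as announced in Remark \ref{rem}. By \ref{A-g}, each of the finitely many functions $|g_k-g_{k'}|$ with $k<k'$ is bounded away from zero on some interval. By \ref{A-grid}, for all large $T$ each of these intervals contains the location $x$ of a grid point $(x,h)$ with $h\ge c\,h_{\max}$. This proves \eqref{sep} and with it the theorem. \qed

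\end{document}
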